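# Fixed Costs and the Complexity of Non-Markovian Impulse Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much simulation is needed to solve the non-Markovian impulse control problem of Djehiche, Hamadène and Hdhiri. If each intervention carries a fixed cost, the value and an $\varepsilon$-optimal strategy can be computed in $O(\varepsilon^{-p})$ operations, where $p$ is an absolute constant. No regularity is assumed, and there is no bound on the dimension, the memory or the number of impulses. Without the fixed cost this is false: under proportional costs, the exponent of every algorithm grows at least linearly with the ratio of reward to cost.

AMS subject classifications: 60G40; 93E20; 49N25; 65C05; 68Q17.

**Keywords:** stochastic impulse control; Snell envelope; Monte Carlo methods; curse of dimensionality; query complexity.

## 1 Introduction

A controller who pays for each intervention acts only at isolated random dates. Cash management and inventory control are the standard examples. When the state is a Markov process of low dimension, the value solves a quasi-variational inequality that can be discretized (Bensoussan and Lions (1984), Azimzadeh and Forsyth (2016)). Djehiche, Hamadène and Hdhiri (2010) removed the Markov assumption. They showed that an optimal strategy exists and is described by an infinite system of interconnected Snell envelopes. Perninge (2021) extended this approach to robust problems. These results leave open whether the strategy can be computed. Each envelope depends on the whole past, its obstacle is built from other envelopes, and the number of impulses is unbounded.

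Nested simulation (Broadie and Glasserman (1997), Kearns, Mansour and Ng (2002)) is exponential in the number $N$ of decision dates. Regression methods (Aïd *et al.* (2014)) need a basis that resolves the state space. For a single stopping decision and a general process, the best published bound we know is $\exp(O(\varepsilon^{-2}))N^{O(1/\varepsilon)}$, due to Chen and Goldberg (2018). The method of Cetin, Chen and Goldberg (2025) for problems with many decisions is also exponential in a power of $1/\varepsilon$. Beck *et al.* (2023) obtain polynomial bounds for discounted problems, but their exponent is not controlled as the discount factor tends to one, which is the regime of continuous time.

We prove two results. Suppose that merging two impulses always saves a fixed amount, as it does under fixed plus proportional costs. Then the problem can be solved to within $\varepsilon$ in $O(\varepsilon^{-p})$ operations and simulator calls, with an absolute exponent $p$ (Theorem 6.1). If instead the cost is purely proportional, with unit price $c$, every algorithm needs $\varepsilon^{-\lfloor\gamma T/(4c)\rfloor+o(1)}$ evaluations of the reward, where $\gamma$ bounds the reward rate and $T$ is the horizon (Theorem 7.1). Thus an arbitrarily small fixed cost brings an arbitrarily large exponent down to a universal one.

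The algorithm uses rough estimates of the value to discard almost all decision dates, so that accurate estimates are needed only rarely. This works because of the fixed cost: the value after a sensible impulse, with accumulated reward added, is locally a martingale. We borrow martingale corrections from Rogers (2002) and Haugh and Kogan (2004), threshold rules from Samuel-Cahn (1984), and stopping at random opportunities from Dupuis and Wang (2002). The balance between cheap and expensive estimates follows Giles (2008) and Hutzenthaler *et al.* (2020). The exponent $p$ is enormous, and we make no claim of practicality.

Section 2 fixes notation and Section 3 states the problem. Section 4 constructs the scheme that discards dates, and Section 5 solves the stopping problem that remains. Section 6 proves the upper bound and Section 7 the lower bound. Two elementary facts are proved in the Appendix.

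## 2 Preliminaries and notation

The letter $C$ denotes absolute constants, which may change from line to line.

Let $E$ be a measurable space whose points, called states, carry a date in $\{0,\dots,N\}$, where $N\ge1$. Let $\partial$ be a cemetery. Every kernel $P$ below moves a state to a later date or to $\partial$. Functions are bounded, measurable and zero at $\partial$. The chain of $P$ is denoted by $(X_s)$, and stopping times never exceed its hitting time of $\partial$.

The Snell envelope
$$\mathcal S_Pg(x)=\sup_\tau \mathbb E_x\,g(X_\tau)$$
solves $V=\max(g,PV)$ and is the smallest superharmonic majorant of $g$. If $\alpha=v-Pv\ge0$, the *regret* of $\tau$ is
$$r_x(\tau)=v(x)-\mathbb E_xv(X_\tau)=\mathbb E_x\sum_{s<\tau}\alpha(X_s).$$
Optimal stopping values, with or without running rewards, do not change when the filtration is enlarged in a way that keeps the chain Markov. We use this freely to let stopping times depend on auxiliary randomness.

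A *routine* is a randomized algorithm that uses fresh randomness at each call. Its *work* is the supremum over inputs of its expected number of operations. Arithmetic on reals, drawing a uniform variable, a simulator call and a reward evaluation each count as one operation. An estimate has *accuracy* $\eta$ if its root mean square error is at most $\eta$.

**Proposition 2.1.**

(i) *A routine with accuracy $\eta$ and work $\Gamma$ yields an estimate that is within $4\eta$ with probability $1-\zeta$, using at most $C\Gamma\log(2/\zeta)$ operations.*

(ii) *If $\Gamma_{k+1}\le A\big(A^kB+\sum_{j=1}^kA^{k-j}\Gamma_j\big)$ for all $k\ge0$, then $\Gamma_k\le(2A)^kB$ for all $k\ge1$.*

*Proof.* For (i), abort each run after $16\Gamma$ operations and take the median of independent runs. Part (ii) follows by induction. □

## 3 Formulation of the impulse control problem

Let $L$ be a progressively measurable $\mathbb R^l$-valued process on a filtered probability space with horizon $T$. Let $U\subset\mathbb R^l\setminus\{0\}$ be finite. A strategy $\delta=(\tau_n,\beta_n)$ consists of nondecreasing stopping times and $U$-valued, $\mathcal F_{\tau_n}$-measurable impulses. Its reward is
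$$J(\delta)=\mathbb E\Big[\int_0^Th\Big(s,\omega,L_s+\sum_n\beta_n1_{\{\tau_n\le s\}}\Big)ds-\sum_n\psi(\beta_n)1_{\{\tau_n<T\}}\Big].$$

**Assumption (A).**

- (A1) $h$ is progressively measurable and $0\le h\le\gamma$.
- (A2) $\psi\ge c>0$.
- (A3) If $\beta,\beta'\in U$ and $\psi(\beta)+\psi(\beta')<\gamma T+c$, then either $\beta+\beta'=0$, or $\beta+\beta'\in U$ and $\psi(\beta+\beta')\le\psi(\beta)+\psi(\beta')-c$.

Conditions (A1) and (A2) are those of Djehiche *et al.* (2010). Condition (A3) is strict subadditivity. It holds for $\psi(\beta)=c+\kappa|\beta|$, $\kappa>0$, when $U$ consists of the nonzero points of $\mathbb Z^l$ or $\mathbb N^l$ with $\psi\le\gamma T$. Larger impulses are never useful.

**Assumption (S).** Up to null sets, $\mathcal F_t$ is generated by a history $\mathsf X_t$ with values in a standard Borel space, and $\mathsf X_0$ is deterministic. Given a value of $\mathsf X_s$, a simulator draws $\mathsf X_t$, $t>s$, from its conditional law. Given $\mathsf X_t$, $s\le t$ and $\xi$, one can evaluate $h(s,\omega,L_s+\xi)$.

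In the Brownian setting, $\mathsf X_t$ is the path up to time $t$. Dimension and memory affect only the price of these two operations.

By scaling we take $\gamma=T=1$. Decreasing $c$ preserves (A), so we also take $c\le1$.

Fix $N$. A state $x$ of date $j$ and *time* $j/N$ records the histories at times $0,1/N,\dots,j/N$. It also records independent uniform times $s_i\in((i-1)/N,i/N)$ for $i\le j$. Let $P_0$ be the one-step kernel, and put
$$H^\xi(x)=\frac1N\sum_{i\le j}h(s_i,\omega,L_{s_i}+\xi).$$
Let $Y^\xi(x)$ be the optimal future reward when the impulses so far sum to $\xi$ and interventions occur only at grid times. Then $0\le Y^\xi\le1-j/N$, and at dates $j<N$,
$$Y^\xi=\max\Big(P_0(Y^\xi+H^\xi)-H^\xi,\ \max_{\beta\in U}\big(Y^{\xi+\beta}-\psi(\beta)\big)\Big).\tag{3.1}$$

**Proposition 3.1.** *Assume (A1), (A2) and (S), and let $x_0$ be the initial state.*

(i) *$0\le\sup J-Y^0(x_0)\le1/(cN)$.*

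(ii) *For each $\eta>0$, $Y^\xi(x)$ can be estimated with accuracy $\eta$ and work $C'N$, where $C'$ depends only on $\eta$, $|U|$ and $c$.*

The proof is in the Appendix.

## 4 A thinning scheme

The obstacle in (3.1) is as hard to evaluate as the solution. We isolate the structure that makes it manageable.

**Assumption (H).** We are given a kernel $P_0$ that raises the date by one, a finite set $I$, functions $v$, $a_i$, $v_i$ ($i\in I$), nonempty sets $\Lambda(x)\subset I$, a set $\Pi\subset E$ and a number $m\ge|I|$, such that:

- (H1) $v=\mathcal S_{P_0}g$, where $g(x)=\max_{i\in\Lambda(x)}(a_i+v_i)(x)$.
- (H2) $P_0v_i(x)=v_i(x)$ for $i\in\Lambda(x)$.
- (H3) Along the chain, $\Lambda$ changes only on arrival in $\Pi\cup\{\partial\}$. From any state, the expected number of visits to $\Pi$ is at most $m$.

The values of $a_i$, $\Lambda$ and $1_\Pi$ are computed when a state is drawn. Let $\Gamma_*$ be the work of one such step.

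The functions $v_i$ and $v_*:=v$ are unknown. An *oracle of accuracy $\lambda$* returns, at any state, estimates $\hat v_i$ of all of them with accuracy $\lambda$. Their means $\bar v_i$ satisfy $|\bar v_i-v_i|\le\lambda$. We drop the index $*$ from $\hat v_*$ and $\bar v_*$. In this section errors are measured in units of the accuracy we aim at, so $\lambda\ge1$.

A *coin* is a routine that returns heads at $x$ with some probability $q(x)$, where $q=1$ on $\Pi\cup\{\partial\}$. Run the chain of $P$ and toss the coin at each state. Let $\nu$ be the first index $s\ge0$ with heads, and $\nu^+$ the first such index $s\ge1$. Define
$$P\langle q\rangle f(x)=\mathbb E_xf(X_\nu),\qquad P[q]f(x)=\mathbb E_xf(X_{\nu^+}).$$
Then $P[q]=P\,P\langle q\rangle$ and $P\langle q\rangle f=qf+(1-q)P[q]f$. Thinning by two coins in succession is thinning by their product.

A kernel obtained from $P_0$ by thinning is *admissible*. By optional stopping, it satisfies $Pv\le v$, (H2) and (H3). We write $\alpha=v-Pv$.

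**Definition 4.1.** A *sampler* for an admissible kernel $P$ is a routine that, at $x$, returns $X$ with law $P(x,\cdot)$ together with centred random variables $R_i$, $i\in\Lambda(x)\cup\{*\}$. It has

- *spread* $\sigma$ if $\operatorname{Var}(R_i+v_i(X))\le\sigma^2$ for all these $i$ and all $x$;
- *count* $n$ if $\mathbb E_x\tau\le n(1+r_x(\tau))$ for all $x$ and $\tau$;
- *loss* $e$ if $\mathcal S_Pg\ge v-e$.

The count is the number of dates that a nearly optimal rule can visit. Numbers of calls below are expectations, and the remaining work is proportional to that of the calls.

**Lemma 4.1.** *Given an oracle of accuracy $\lambda$, the spread of a sampler can be reduced from $\sigma$ to $2\lambda$, with the same kernel, using $C(1+\sigma/\lambda)^2$ calls.*

*Proof.* Draw $X$ and $M=\lceil(1+\sigma/\lambda)^2\rceil$ further independent outputs $(X^j,R^j)$. Return $X$ and
$$R_i'=\frac1M\sum_j\big(R_i^j+\hat v_i(X^j)\big)-\hat v_i(X).$$
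This is centred, and $\operatorname{Var}(R_i'+v_i(X))\le(\sigma+\lambda)^2/M+\lambda^2\le2\lambda^2$. □

**Lemma 4.2.** *Let a sampler for $P$ have spread $\sigma$. Let a coin $q$ satisfy, at every state,*
$$\mathbb E_x\nu\le b,\qquad v-P\langle q\rangle v\le K,\qquad(1-q)\alpha^2\le K^2.$$
*Running the sampler until $\nu^+$ and adding the corrections gives a sampler for $P[q]$. It has spread $2(\sigma+K)\sqrt{b+1}$ and uses at most $b+1$ steps and tosses on average.*

*Proof.* The set $\Lambda$ is constant before $\nu^+$, and the summed corrections are centred. For $i\in\Lambda(x)$, the new variable $R_i+v_i(X)$ equals $v_i(x)$ plus a stopped martingale whose second moment is at most $\sigma^2(b+1)$.

For $i=*$, one also subtracts the constant $\alpha(x)$ and the sum $A=\sum_{1\le s<\nu^+}\alpha(X_s)$. From any starting state,
$$\mathbb E\Big(\sum_{s<\nu}\alpha(X_s)\Big)^2\le\mathbb E\sum_{s\le\nu}\big((1-q)\alpha^2\big)(X_s)+2K\,\mathbb E\sum_{s<\nu}\alpha(X_s)\le(b+3)K^2.$$
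Applying this from $X_1$ bounds $\mathbb EA^2$. □

We first remove nearly all dates, while controlling only the regret of waiting for the next retained date.

**Lemma 4.3.** *Let a sampler for $P$ have count $n\ge2$ and spread $n^2$, and let an oracle have accuracy $\lambda\ge1$. Put $K=512\lambda\log_2n$. There is a coin $q$ with*
$$v-P\langle q\rangle v\le K,\qquad(1-q)\alpha^2\le K^2,\tag{4.1}$$
*and a sampler for $P[q]$ with count $2m+3$ and spread $2\lambda$. Both use at most $n^C$ calls.*

*Proof.* Reduce the spread to $2\lambda$. We describe a round that roughly halves the count.

At $x$, form $\hat\alpha=\hat v(x)-R_*-\hat v(X)$, which estimates $\alpha(x)$ with accuracy $4\lambda$. Declare heads if $x\in\Pi$ or $\hat\alpha>32\lambda$, and otherwise with probability $1/4$. Call this coin $q_1$. Chebyshev's inequality gives
$$q_1\le1_\Pi+\tfrac12+\alpha,\qquad(1-q_1)\alpha^2\le(64\lambda)^2.$$
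For the first bound, distinguish $\alpha\le16\lambda$ from $\alpha>16\lambda$. For the second, distinguish $\alpha\le64\lambda$ from $\alpha>64\lambda$. Since $\mathbb E\nu\le3$,
$$v-P\langle q_1\rangle v=\mathbb E\sum_{s\le\nu}\big((1-q_1)\alpha\big)(X_s)\le256\lambda.$$
Lemmas 4.2 and 4.1 now give a sampler for $P[q_1]$ with spread $2\lambda$, using $C$ calls.

Let $\tau'$ be a stopping time of the thinned chain, and let $\tau$ be the corresponding index of the old chain. They have the same regret $r$, and
$$\mathbb E\tau'=\mathbb E\sum_{s=1}^{\tau}q_1(X_s)\le1+\mathbb E\sum_{s<\tau}q_1(X_s)\le1+m+\tfrac n2(1+r)+r.$$
So the new count is $n/2+m+1$.

Perform $\lceil\log_2n\rceil$ rounds, and let $q$ be the product of their coins. The count becomes at most $2m+3$. The regret bounds of the rounds add up. Thinning increases $\alpha$, and $1-q\le\sum_j(1-q_j)$, which gives the second part of (4.1). Each round multiplies the number of calls by an absolute constant. □

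These coarse dates may miss every good stopping opportunity. The next result adds enough dates to preserve the value to a precision much finer than that of the oracle.

**Proposition 4.1.** *There is $n_0=n_0(m)$ with the following property. Let $n\ge n_0$. Let a sampler have count $n$, spread $n^2$ and loss $e\le1$, and let an oracle have accuracy $\lambda=n^{1/20}$. Using at most $n^C$ calls, one can implement a sampler with count $\sqrt n$, spread $n$ and loss $e+10/\lambda$.*

*Proof.* Reduce the spread to $2\lambda$. Take $q$ and $K$ from Lemma 4.3, and call $q$ the *coarse* coin. The indices $\nu,\nu^+$ refer to it. Put
$$Q=P[q],\quad\ell=1/\lambda,\quad b=n(1+K),\quad k_0=\lceil(2\lambda+3)/\ell\rceil,\quad M=\lceil6K/\ell\rceil.$$
The count of $P$ and (4.1) give $\mathbb E_x\nu\le b$.

**Step 1.** *Marks.* For $i\in\Lambda(x)$, define
$$f_i=a_i+Q\bar v_i-Q\bar v,\qquad F_i=\bar v+v_i-\bar v_i.$$
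Since $Qv_i(x)=v_i(x)$,
$$a_i+v_i=f_i+QF_i,\qquad|F_i-v|\le2\lambda.\tag{4.2}$$
Hence $f_i\le v-Qv+2\lambda$. By (4.1),
$$f_i\le\alpha+K+2\lambda,\qquad(1-q)f_i^+\le K+2\lambda.\tag{4.3}$$

With the sampler for $Q$, the variable $a_i(x)+R_i+\hat v_i(X)-R_*-\hat v(X)$ has mean $f_i(x)$ and standard deviation at most $6\lambda$. Average copies of it to obtain $\hat f_i$ with variance at most $\ell^2/(b+1)$. The *$i$-mark* of the state is $\lfloor\hat f_i/\ell\rfloor$.

For fixed $i$, let $\mathrm{err}$ be the maximum of $|\hat f_i-f_i|(X_s)$ over $s<\nu$, with $\mathrm{err}=0$ if $\nu=0$. Then $\mathbb E\,\mathrm{err}\le\ell$. The same bound holds for the maximum over $1\le s<\nu^+$.

**Step 2.** *The fine coin.* At $x$, toss the coarse coin, and declare heads if it shows heads. Otherwise compute the marks of $x$, and run $M$ independent trial paths from $x$, with coarse tosses and marks, up to $\nu^+$. Declare heads if there is an $i\in\Lambda(x)$ such that

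- the $i$-mark $k$ of $x$ is at least $-k_0$, and
- on at least one trial path, all $i$-marks at indices $1\le s<\nu^+$ are smaller than $k$.

Call this coin $q'$, and put $P'=P[q']$. Let $\pi_i(x,k)$ be the probability that a single trial path has the second property. It is nondecreasing in $k$.

Since $q'\ge q$, Lemma 4.2 applies. It gives a sampler for $P'$ with spread $2(2\lambda+K)\sqrt{b+1}$, which is at most $n$ for large $n$. The construction uses at most $n^C$ calls.

**Step 3.** *The count.* Run the chain of $P$ with fine tosses. Call $s\in[1,\nu^+)$ an *$i$-record* if its $i$-mark is at least $-k_0$ and exceeds all later $i$-marks before $\nu^+$.

Given the past, coarse tails at $s$ and an $i$-mark $k\ge-k_0$, the index $s$ is an $i$-record with probability $\pi_i(X_s,k)$. The index $i$ causes fine heads at $s$ with probability at most $M\pi_i(X_s,k)$. Records carry distinct marks. By (4.3), the positive part of the largest mark has expectation at most $(2K+2\lambda+\ell)/\ell$. Thus the expected number of fine heads in $[1,\nu^+]$ is at most
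$$1+mM(k_0+1+5K/\ell)\le Cm(K/\ell)^2.\tag{4.4}$$

Next let $\tau$ be a stopping time that does not depend on the tosses. Continuing from $\tau$ to the first coarse heads at or after $\tau$ adds regret at most $K$. The count of $Q$ therefore gives
$$\mathbb E\sum_{s<\tau}q(X_s)\le1+(2m+3)\big(1+K+r_x(\tau)\big).$$
This bounds an optimal stopping value, so it also holds when $\tau$ depends on the tosses.

The coarse heads divide the path into intervals. The expected number of intervals begun before $\tau$ is at most $2+\mathbb E\sum_{s<\tau}q(X_s)$, and (4.4) applies conditionally to each of them. Hence $P'$ has count
$$Cm^2K^3/\ell^2\le Cm^2n^{1/4}(\log_2n)^3,$$
which is at most $\sqrt n$ for large $n$.

**Step 4.** *The loss.* Put
$$V'=\mathcal S_{P'}g,\qquad\tilde V=P\langle q'\rangle V',\qquad d=\sup(g-\tilde V)^+.$$
We have $P\tilde V=P'V'\le\tilde V\le V'$. So $\tilde V+d1_E$ is a $P$-superharmonic majorant of $g$, and
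$$V'\ge v-e-d,\qquad V'\ge F_i-2\lambda-1-d.\tag{4.5}$$
It remains to show that $d\le10\ell$.

Fix $x$ and $i\in\Lambda(x)$. If a stopping time $\tau$ always stops at fine heads, then $\tilde V(x)\ge\mathbb E_xV'(X_\tau)$. We choose such a $\tau$ and bound the deficit $(a_i+v_i)(x)-\mathbb E V'(X_\tau)$.

If the coarse coin shows heads at $x$, take $\tau=0$, and the deficit is at most zero. Otherwise, condition on this event and on the $i$-mark $k$ of $x$. The martingale $\mathcal M_s$ of conditional expectations of $F_i(X_\nu)$ equals $QF_i(X_s)$ for $s<\nu$. By (4.2),
$$(a_i+v_i)(x)\le\mathcal M_0+(k+1)\ell+\mathrm{err}.$$

If $k<-k_0$, take $\tau=\nu$. By (4.5), the conditional deficit is at most $d-2+\mathbb E\,\mathrm{err}$.

If $k\ge-k_0$, let $\tau$ be the first $s<\nu$ with fine heads and an $i$-mark at least $k$. If there is no such $s$, we say that the rule *fails* and put $\tau=\nu$.

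Suppose the rule reaches an index $s<\nu$ with $i$-mark at least $k$, and write $\pi=\pi_i(X_s,k)$. It stops there with probability at least $1-(1-\pi)^M$. The probability that it does not stop, and that no later $i$-mark before $\nu$ reaches $k$, is at most
$$\pi(1-\pi)^M\le\frac{1-(1-\pi)^M}{M}.$$
Failure requires the latter event at some $s$, because the index $0$ has mark $k$. Summing over $s$ shows that failure has probability at most $1/M$.

On success, (4.2) gives $V'(X_\tau)\ge\mathcal M_\tau+k\ell-\mathrm{err}$. On failure, (4.5) applies. By optional stopping, and since $k^+\ell\le f_i^+(x)+\mathrm{err}$, the conditional deficit is at most
$$\ell+3\,\mathbb E\,\mathrm{err}+\frac{f_i^+(x)+2\lambda+1+d}{M}.$$

Average over the toss and the mark at $x$, and use (4.3). This gives
$$d\le4\ell+\frac{K+4\lambda+1}{M}+\max(d-2,d/M)\le5\ell+\max(d-2,d/2).$$
For large $n$ we have $5\ell<2$, and therefore $d\le10\ell$. □

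We now iterate. We enlarge $n_0(m)$ so that $n_0\ge m$ and $20n_0^{-1/20}\le1/2$.

**Proposition 4.2.** *Let $v$ and the $v_i$ take values in $[0,n_1]$, where $n_1\ge N+1$. Suppose there are oracles with accuracies $\lambda_0\ge\dots\ge\lambda_k$ and work $\Gamma_0,\dots,\Gamma_k$. Let $\bar n\ge\max(n_0,\lambda_k^{20})$. Then there is a sampler with count $\bar n$, spread $\bar n^2$, loss $1/2$ and work at most*
$$n_1^C(\Gamma_*+\Gamma_0)+\sum_{j=1}^k\lambda_{j-1}^C\Gamma_j.$$

*Proof.* The kernel $P_0$ with zero corrections has count $n_1$, spread $n_1^2$ and loss $0$. Apply Proposition 4.1 with $n=n_1,n_1^{1/2},n_1^{1/4},\dots$ as long as $n>\bar n$. At each step use the first oracle whose accuracy is at most $n^{1/20}$. The losses sum to at most $20\bar n^{-1/20}$.

The step of size $n$ and all later steps together multiply the number of calls by at most $n^{C}n^{C/2}\cdots\le n^{2C}$. If this step uses oracle $j\ge1$, then $n<\lambda_{j-1}^{20}$. Summing over the steps gives the bound. □

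## 5 Optimal stopping over a bounded number of dates

Fix a sampler for $P$ with count $n$, spread $n^2$ and loss $1$, and an oracle of accuracy $\lambda\ge1$. Define
$$g'=\max_{i\in\Lambda}(a_i+\bar v_i),\qquad V=\mathcal S_Pg',\qquad V_0=\bar v,\qquad V_{j+1}=\max(g',PV_j).$$

**Lemma 5.1.** *For all $j\ge1$, $|V_j-v|\le5\lambda$ and $|V_j-V|\le21n\lambda^2/j$.*

*Proof.* We have $v-2\lambda\le V\le v+\lambda$. Hence $|V_j-V|\le\sup|\bar v-V|\le3\lambda$, which gives the first bound.

Both $V_j$ and $V$ are values of $j$-step stopping problems with reward $g'$ before step $j$. Their terminal rewards are $\bar v$ and $V$, respectively. All these rewards are at most $v+\lambda$, so an optimal rule for either problem has regret at most $6\lambda$. It reaches step $j$ with probability at most $7n\lambda/j$, and there the two rewards differ by at most $3\lambda$. □

The next proposition treats a known reward. We need it as a tool and know no published source for it.

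**Proposition 5.1.** *If $g:E\to[0,1]$ is computed with each state, then $\mathcal S_{P_0}g$ can be estimated with accuracy $\eta\le1$ and work $C(N/\eta)^C\Gamma_*$.*

*Proof.* Assumption (H) holds with one index, $a_1=g$, $v_1=0$, $\Pi=\emptyset$ and $m=1$. We construct oracles of accuracy $2^{-k}$ and work $\Gamma_k$, starting from the constant estimate $0$.

Given the oracles up to index $k$, multiply all functions by $2^{k+1}$, so that $\lambda_j=2^{k+1-j}$. Apply Proposition 4.2 with $n_1=(N+1)2^{k+1}$ and an absolute constant $\bar n$. Use the last oracle, for which $\lambda=2$. Here $g'=g$, so $|V-v|\le1/2$. By Lemma 5.1, there is an absolute $j_0$ with $|V_{j_0}-V|\le1/4$.

Put $\hat V_0=\hat v$. Let $\hat V_{j+1}(x)$ be the maximum of $g(x)$ and the average of $M$ independent copies of $R_*+\hat V_j(X)$. Let $b_j$ and $\epsilon_j$ be the largest bias and root mean square error of $\hat V_j$ as an estimate of $V_j$. Then $b_0=0$, $\epsilon_0\le2$, and
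$$b_{j+1}\le\epsilon_{j+1}\le b_j+(\bar n^2+10+\epsilon_j)/\sqrt M.$$
An absolute $M$ makes $\epsilon_{j_0}\le1/4$. So $\hat V_{j_0}$ estimates $v$ with accuracy $1$, using $C$ calls to the sampler and the last oracle.

In the original units, this is the oracle of index $k+1$, and
$$\Gamma_{k+1}\le C\Big((N2^k)^C\Gamma_*+\sum_{j=1}^k2^{C(k-j)}\Gamma_j\Big).$$
Proposition 2.1(ii) completes the proof. □

**Proposition 5.2.** *Under (H), suppose that $n\ge\max(2,m,\lambda)$. Then $V(x)$ can be estimated with accuracy $5$ using at most $n^C$ calls to the sampler and the oracle.*

*Proof.* Take $k=21n^3$, so that $|V_k-V|\le1$. Run the sampler for $k$ steps, staying at $\partial$ once there. Let $S_s$ be the sum of the first $s$ corrections $R_*$. Put
$$G_s=S_s+g'(X_s)\quad(s<k),\qquad G_k=S_k+\bar v(X_k).$$
The Snell envelope of $G$ is $Z_s=S_s+V_{k-s}(X_s)$. Its Doob martingale $Z_0+\mathcal M_s$ dominates $G$, and the increments of $\mathcal M$ have conditional standard deviation at most $n^2+5\lambda$. Hence $\mathcal M^*=\max_s|\mathcal M_s|$ satisfies $\mathbb E(\mathcal M^*)^2\le B_0:=144kn^4$.

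Let $u$ be an average of oracle outputs that estimates $\bar v(x)$ with accuracy $1$. Clip $G$ to $[u-B,u+B]$, where $B=B_0+6n$. Put $\Theta=(\mathcal M^*+|u-Z_0|-B)^+$. The clipped reward lies between $G_s-\Theta$ and $Z_0+\mathcal M_s+\Theta$. Since $|\bar v(x)-Z_0|\le6n$, clipping changes the value by at most
$$\mathbb E[\Theta\mid u]\le1+|u-\bar v(x)|.$$

Replace the means $\bar v_i$ in $G$ by averages of $n^C$ oracle outputs, recorded in the state. We can make the largest error along the path at most $1$ in $L^2$. What remains is a stopping problem with $k+1$ dates and a known reward of range $2B$. Proposition 5.1 solves it with accuracy $1$ using $n^C$ calls. The errors add up to at most $5$. □

## 6 A polynomial-time impulse control result

**Theorem 6.1.** *There is an absolute constant $p$ with the following property. Under (A) and (S), there is $C'$, depending only on $|U|$, $c$, $\gamma$ and $T$, such that for every $\varepsilon\in(0,1)$:*

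(i) *An algorithm using at most $C'\varepsilon^{-p}$ operations returns $\sup J$ to within $\varepsilon$ with probability at least $3/4$.*

(ii) *There is a randomized strategy $\delta$ with $J(\delta)\ge\sup J-\varepsilon$. All its decisions along the observed history are computed with at most $C'\varepsilon^{-p}$ operations.*

*Proof.* Below, $C'$ denotes constants depending only on $|U|$ and $c$.

**Step 1.** *The effect of the fixed cost.* Put
$$D^\xi_\beta=Y^\xi-Y^{\xi+\beta}+\psi(\beta)\ge0.$$
For all $\beta,\beta'\in U$,
$$Y^\xi\ge Y^{\xi+\beta+\beta'}-\psi(\beta)-\psi(\beta')+c.\tag{6.1}$$
Indeed, if $\psi(\beta)+\psi(\beta')\ge1+c$, the right side is nonpositive. If $\beta+\beta'=0$, the inequality is clear. Otherwise it follows from (A3) and $D^\xi_{\beta+\beta'}\ge0$.

Inequality (6.1) says that $D^\xi_\beta+D^{\xi+\beta}_{\beta'}\ge c$. By (3.1), $Y^{\xi+\beta}+H^{\xi+\beta}$ is therefore $P_0$-harmonic at every state of date less than $N$ where $D^\xi_\beta<c$.

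**Step 2.** *Verification of (H).* Fix $\xi$. Put $I=U\cup\{0\}$ and
$$v=Y^\xi+H^\xi,\qquad a_0=H^\xi,\qquad v_0=0,$$
$$a_\beta=H^\xi-H^{\xi+\beta}-\psi(\beta),\qquad v_\beta=Y^{\xi+\beta}+H^{\xi+\beta}.$$
Then $a_\beta+v_\beta=v-D^\xi_\beta$.

At each new state, take a *reading* of each $D_\beta^\xi$. By Propositions 3.1(ii) and 2.1(i), a reading is within $c/8$ with probability $1-\zeta$, for work $C'N\log(2/\zeta)$. Until Step 5 we study an ideal algorithm, whose readings are projected onto $[D_\beta^\xi-c/8,D_\beta^\xi+c/8]$.

An impulse becomes *active* when its reading is at most $c/4$, and inactive when its reading is at least $3c/4$. Otherwise it keeps its status. At the starting state the previous status is taken to be inactive, and at date $N$ all impulses are inactive. Let $\Lambda$ consist of $0$ and the active impulses. Let $\Pi$ consist of the states of date $N$ and those where a status has just changed. We record $\Lambda$ and $1_\Pi$ in the state.

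An impulse with $D^\xi_\beta=0$ is active, which gives (H1). An active impulse has $D^\xi_\beta<c$, which gives (H2) by Step 1.

For (H3), note that $D^\xi_\beta$ moves by at least $c/4$ between two successive changes of status before date $N$. If $v$ is a supermartingale with values in $[0,1]$, then along any increasing sequence of stopping times,
$$\mathbb E\big[(1-v_{\rm new})^2-(1-v_{\rm old})^2\big]\ge\mathbb E(v_{\rm new}-v_{\rm old})^2.$$
So its squared increments have expected sum at most $1$. This applies to $v$ and $v_\beta$. The same bound holds for $H^\xi$ and $H^{\xi+\beta}$ by monotonicity. Thus the squared increments of $D^\xi_\beta$ have expected sum at most $16$. Hence (H3) holds with $m=2+|U|(1+256/c^2)$, and $\Gamma_*\le C'N\log(2/\zeta)$.

**Step 3.** *A contraction.* Fix $\rho\in(0,1/4]$. For a state $x$ of time $t$, put
$$w(t)=\exp\Big(-\frac t{\rho c}\Big),\qquad\Delta^\xi=\min\Big(c,\min_{\beta\in U}D_\beta^{\xi-\beta}\Big),\qquad W^\xi(x)=w(t)\Big(\rho+\frac{\Delta^\xi(x)}c\Big).$$
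Then $\rho w(t)\le W^\xi(x)\le2w(t)$.

Let $\tau$ be a stopping time of the chain of $P_0$. Let $\iota\in\Lambda(X_\tau)$ be chosen at $\tau$, with $\iota=0$ at $\partial$. Put $r=v(x)-\mathbb E(a_\iota+v_\iota)(X_\tau)\ge0$. We claim that
$$\mathbb E\big[W^{\xi+\iota}(X_\tau);\ \iota\ne0\big]\le\rho W^\xi(x)+2r/c.\tag{6.2}$$

For $s\ge0$, let $A_s$ be the event that $\iota\ne0$ and $X_\tau$ has time at most $t+s$. Let $\sigma$ be $\tau$ stopped at the last date whose time is at most $t+s$. The running reward up to $\sigma$ is at most $s$, so
$$Y^\xi(x)-r-s\le\mathbb E\Big[1_{A_s}\big(Y^{\xi+\iota}-\psi(\iota)\big)(X_\sigma)+1_{A_s^c}Y^\xi(X_\sigma)\Big].$$
For each $\beta\in U$, we have $Y^{\xi-\beta}(x)\ge\mathbb EY^{\xi-\beta}(X_\sigma)$. Bound the last variable from below by (6.1) on $A_s$, and by $Y^\xi-\psi(\beta)$ elsewhere. This gives $c\,\mathbb P(A_s)\le D_\beta^{\xi-\beta}(x)+r+s$. Therefore
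$$c\,\mathbb P(A_s)\le\Delta^\xi(x)+r+s.$$

Integrate in $s$ against the exponential law of mean $\rho c$. Writing $t'$ for the time of $X_\tau$, we obtain
$$\mathbb E[w(t');\ \iota\ne0]\le w(t)\big(\rho+\Delta^\xi(x)/c+r/c\big).$$
Also $\Delta^{\xi+\iota}\le D^\xi_\iota$, and $\mathbb E[D^\xi_\iota(X_\tau);\iota\ne0]\le r$. These bounds prove (6.2).

Now suppose that $\bar v_0=0$ and $|\bar v_\beta-v_\beta|\le\theta W^{\xi+\beta}$, with $\theta\le c/2$. By (6.2), replacing $v_\iota$ by $\bar v_\iota$ changes the expected reward of $(\tau,\iota)$ by at most $\theta\rho W^\xi(x)+r$. For an admissible kernel $P$ with loss $e$, it follows that
$$|\mathcal S_Pg'-v|\le\theta\rho W^\xi+2e.\tag{6.3}$$
For the upper bound, use an arbitrary rule. For the lower bound, use a rule that is optimal for $\mathcal S_Pg$, which has $r\le e$.

**Step 4.** *The recursion.* Put $\theta_k=(c/2)(2\rho)^k$. We construct routines $\hat Y_k$ that estimate $Y^\xi(x)$ with accuracy $\theta_kW^\xi(x)$, for all $\xi$ and $x$. Proposition 3.1(ii) provides $\hat Y_0$.

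Suppose $\hat Y_0,\dots,\hat Y_k$ are available. Fix $\xi$ and a state $x$ of time $t$. Restrict the chain to times at least $t$, and measure rewards in the unit
$$u=\theta_k\rho^2w(t)/6.$$
Adding the known functions $H$ to the outputs of $\hat Y_j$ gives an oracle of accuracy
$$\lambda_j=12\rho^{-2}(2\rho)^{j-k}.$$
Choose $\rho$, depending only on $m$, so small that $\bar n=(12\rho^{-2})^{20}\ge n_0(m)$.

Proposition 4.2, with $n_1=(N+1)/u$, gives a sampler whose loss is $u/2$ in the original units. Proposition 5.2, with the oracle of index $k$, estimates $\mathcal S_Pg'(x)$ with accuracy $5u$. Subtract $H^\xi(x)$ and call the result $\hat Y_{k+1}$. By (6.3), its accuracy is
$$\theta_k\rho W^\xi(x)+6u\le\theta_{k+1}W^\xi(x).$$

Let $\Gamma_j$ bound the work of the oracle built from $\hat Y_j$. We have $n_1\le C'N\rho^{-k}$, $m\le\bar n\le\rho^{-C}$ and $\lambda_{j-1}\le\rho^{-C-(k-j)}$. So the $\Gamma_j$ satisfy the recursion of Proposition 2.1(ii) with
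$$A=\rho^{-C},\qquad B=C'N^C\log(2/\zeta).$$
The routine $\hat Y_k$ has accuracy $2\theta_k\le\rho^{k/2}$. Thus accuracy $\eta\le1$ is reached with work
$$\Gamma\le C'(N/\eta)^C\log(2/\zeta).\tag{6.4}$$
The exponent is absolute because both the gain in accuracy and the growth of work per step are absolute powers of $\rho$.

**Step 5.** *Conclusion.* Couple the real and ideal algorithms. They agree unless a reading in the ideal run is projected, which has probability at most $\zeta\Gamma$. By (6.4), we can make $\zeta\Gamma\le1/16$ with $\zeta$ an inverse polynomial in $C'N/\eta$.

Abort the real algorithm after $16\Gamma$ operations. Its error is then at most $4\eta$ with probability at least $13/16$, and medians raise this probability at logarithmic expense. Taking $N=\lceil2/(c\varepsilon)\rceil$ and using Proposition 3.1(i) proves (i).

For (ii), let $\eta=\min(c/16,\varepsilon/(16N))$. At each date before $N$, estimate $Y^\xi$ and all $Y^{\xi+\beta}$ at the observed state, to within $\eta$ with joint failure probability $\varepsilon/(8N)$. If some $\beta$ with $\psi(\beta)\le1$ has an estimated $D^\xi_\beta$ of at most $2\eta$, apply one such impulse. Then wait until the next date.

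Suppose the estimates are correct. If no impulse is applied, all $D^\xi_\beta$ are positive and waiting is optimal. If one is applied, it loses at most $4\eta<c$, and waiting afterwards is optimal by Step 1. If the estimates are wrong, the loss at that date is at most $2$. The expected total loss on the grid is thus at most $4\eta N+\varepsilon/4\le\varepsilon/2$. The grid itself loses at most $\varepsilon/2$. □

**Remark 6.1.** The additive structure of the impulses was used only through (3.1) and (6.1). The same proof covers optimal switching among finitely many modes with bounded running rewards, when the costs satisfy $c_{ij}\ge c$ and $c_{ik}\le c_{ij}+c_{jk}-c$ for distinct $i,j,k$.

## 7 Impulse control without a fixed cost

We now show that (A3) cannot be dropped from Theorem 6.1.

**Theorem 7.1.** *Let $\gamma=T=1$, $U=\{(1,0),(0,1)\}$, $\psi\equiv c\le1/4$ and $L\equiv0$, with a Brownian filtration. Put $D=\lfloor1/(4c)\rfloor$. Suppose that an algorithm returns $\sup J$ to within $\varepsilon$ with probability at least $3/4$ for every $h$ satisfying (A1). Then, for some $h$, its expected number of evaluations of $h$ is at least $\varepsilon^{-D+o(1)}$ as $\varepsilon\to0$.*

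*Proof.* We build a random reward $h$ whose value encodes one hidden bit. Reading that bit will require a binary search at each of many nested stages.

**Step 1.** *The construction.* Let $k$ be large, and put
$$n=2^k,\qquad\Delta=\frac1{2k},\qquad\pi=\frac\Delta4,\qquad K=\frac{\Delta}{8D(2n+1)},\qquad B=\frac K4.$$
Divide $[0,1/2]$ into $k$ *blocks* of length $\Delta$. A block contains $D$ *stages*, followed by a *long phase* of length $\Delta/2$. A stage contains $n$ *episodes* of two short phases each, followed by a short *closing phase*. Each short phase has length $2K$.

The remaining quarter of each block is divided into idle intervals, on which $h=0$. The following coins are read from the Brownian increments over these intervals.

- Between the two phases of episode $t$, independent fair signs $\epsilon_t,\epsilon'_t$ are tossed.
- After the long phase of each block but the last, play continues with probability $\pi$ and otherwise ends.

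Number the stages $i=0,\dots,Dk-1$. The position of the controller is the sum of its impulses, a point of $\mathbb N^2$. Its *level* is the sum of the two coordinates. Put $z_i=(2i,0)$ and $y_i=(2i-1,1)$.

In a short phase we set $h=1/2+r/(2K)$, so that the phase pays $K+r$. In stage $i$, the value of $r$ is given by the table, and is $-K$ at all other positions.

| position | first phase | second phase | closing phase |
|---|---|---|---|
| waiting, $z_i$ | $0$ | $0$ | $-K$ |
| entered, $z_i+(1,0)$ | $B$ | $-K$ | $-K$ |
| live, $z_{i+1}$ | $0$ | $g_i\epsilon_t$ | $-\mu_i$ |
| dead, $y_{i+1}$ | $0$ | $0$ | $0$ |

Here $g_{Dk-1}=K/16$. For earlier stages,
$$g_i=\pi_ig_{i+1}/8,\qquad\mu_i=\pi_i\big(B+5g_{i+1}/8\big),$$
where $\pi_i=\pi$ if stage $i$ ends a block and $\pi_i=1$ otherwise.

In the long phase of block $j$, $h$ is the indicator of $\{z_{Dj},y_{Dj}\}$. Let $\mathbf k$ be the last block played. After it, $h=0$ until time $1/2$. On $[1/2,1]$, $h$ is the indicator of $\{z_{D\mathbf k},y_{D\mathbf k}\}$.

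A *node* is a stage together with all coins tossed before it. Each node has a bit $b=\pm1$, and the bit of the root is uniform. Each node also has independent secrets:

- an episode $\theta$, uniform on $\{2,\dots,n-1\}$;
- a uniform sign $\chi$ for each outcome of its first $\theta-2$ episodes.

Its child, which is determined by its $n$ episodes, receives the bit
$$\sigma=\chi\,\epsilon'_{\theta-1}\epsilon_\theta\quad\text{if }b=1,\qquad\sigma=\chi\,\epsilon'_{\theta-1}\epsilon'_\theta\quad\text{if }b=-1.$$
In the last stage, the entry $-\mu_i$ of the table is replaced by $g_i\sigma$. We call the children of the last stage *leaves*. Each choice of the root bit and the secrets defines an $h$ satisfying (A1). An evaluation of $h$ reveals at most the bit of one leaf.

**Step 2.** *Removing the costs.* Consider the following *free problem*. One chooses a position for each phase, nondecreasing in both coordinates and based on earlier coins. Short phases pay $r$. Long phases pay $0$ at their two distinguished positions and $-K$ elsewhere. Moves cost nothing, and the problem ends after block $\mathbf k$. Let $Z$ be its value.

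Take any strategy of the original problem. Call block $j$ *missed* if the level at the end of its long phase is below $2Dj$. Since $2Dc\le1/2$, the reward on $[1/2,1]$ minus all costs is at most
$$\tfrac12-2Dc\,\mathbf k+2Dc\,\#\{j<\mathbf k:\ j\text{ is missed}\}.$$
This is clear if the final level is at least $2D\mathbf k$. Otherwise the reward on $[1/2,1]$ is zero, and the final level is at least $2D(\mathbf k-1-\#\{j<\mathbf k:j\text{ is missed}\})$.

Play continues after a block with probability $\pi$. So in expectation the last term is a bonus of at most $\pi/2=\Delta/8$ for each missed block that is played. Missing a block forfeits the whole reward $\Delta/2$ of its long phase, and $\Delta/2-\Delta/8\ge K$.

Sample the position at an independent uniform time in each phase. This gives a strategy for the free problem, and shows that $\sup J\le J_0+Z$. The constant $J_0$ depends neither on the root bit nor on the secrets. Equality holds if an optimal free strategy occupies a distinguished position in every long phase, because it then pays exactly $2Dc\,\mathbf k$.

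**Step 3.** *The value.* We show by backward induction that, at a node of stage $i$ with bit $b$, the free problem has value
$$B+(5+b)g_i/8\quad\text{from }z_i,\tag{7.1}$$
value $0$ from $y_i$ (when $i\ge1$), and value at most (7.1) from every other position.

From $y_i$, one can follow the dead positions, and no positive reward is accessible. From stage $i$ on, every position with reward above $-K$ dominates $z_i$. Replacing a path by its coordinatewise maximum with $z_i$ therefore does not lower its reward. This proves the last two assertions.

Write $g=g_i$. By the induction hypothesis and the choice of $\mu_i$, the live position is worth $g\sigma$ in the closing phase, and the dead position is worth $0$. Neither can be reached from the other.

Proceed backwards through the phases. All values stay at most $K/2$, so a phase with reward $-K$ yields at most $-K/2$. Each position in the table can guarantee $-2g\ge-K/8$. Thus phases with reward $-K$ are never used.

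Let $\Theta_t$ be the conditional mean of $g\sigma$ after the toss in episode $t$. Entering in episode $t$ pays $B$. The controller must then choose between the live and dead positions, which is worth $(g\epsilon_t+\Theta_t)^+$. Going to one of them without collecting $B$ yields at most $2g<B$. So the value from $z_i$ is $B$ plus the value of choosing one episode, before its toss, with reward $(g\epsilon_t+\Theta_t)^+$.

- For $t<\theta$, we have $\Theta_t=0$, and the expected reward is $g/2$.
- For $t>\theta$, the expected reward is $(g\sigma)^+$. Its mean is $g/2$, given the information before the toss in episode $\theta$.
- For $t=\theta$ and $b=-1$, the expected reward is $g/2$.
- For $t=\theta$ and $b=1$, it is $g$ or $0$, according to the fair sign $\chi\epsilon'_{\theta-1}$, which is already known.

The optimal value is therefore $g/2$ if $b=-1$ and $3g/4$ if $b=1$. This proves (7.1), and it also gives equality in Step 2.

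Consequently, $\sup J$ is a known constant plus $b\,\varepsilon_k$, where $b$ is the root bit and
$$\varepsilon_k=\frac K{16}\,8^{-Dk}\pi^{k-1}=\exp(-k\log k+O(k)).$$
Any estimate with error less than $\varepsilon_k$ determines $b$.

**Step 4.** *The number of evaluations.* Give leaves height $0$. For each node of height $j$, we construct a *responder* that answers queries about the leaves below it with the correct joint law. It looks at the bit of the node only at some random moment, when we say that it *opens*. We show that, against any querying procedure,
$$\mathbb P(\text{it opens})\le(3/k)^j\,\mathbb E[\text{number of queries}].\tag{7.2}$$
A leaf opens at its first query, so (7.2) holds for $j=0$.

A responder of height $j\ge1$ draws $\theta$ and runs independent responders for its children. When a child opens, it *requests* its bit. Group the children according to their first $\theta-2$ episodes.

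- The first request in a group receives a fresh uniform sign.
- A later request that agrees with that first one through episode $\theta$ receives the same sign.
- At any other request the responder opens. From then on it uses the formula for $\sigma$, with $\chi$ determined by the first answer in each group.

Since the signs $\chi$ are uniform, the answers have the correct law.

Let $\mathcal R$ be the number of requests. For each child, the rest of the system is a querying procedure. Summing (7.2) over the children gives
$$\mathbb E\mathcal R\le(3/k)^{j-1}\,\mathbb E[\text{number of queries}].$$

Fix the bit of the node, the randomness of the querying procedure and that of the children's responders. The requests then form a binary decision tree in the answers, and this tree does not depend on $\theta$. Put $s=\lfloor k/2\rfloor$. Opening within the first $s$ requests requires two of them to differ for the first time in episode $\theta-1$ or $\theta$. The first $s$ levels of the tree contain fewer than $2^s$ requests, each with fewer than $s$ predecessors. So at most $2s2^s$ values of $\theta$ allow such an opening. Therefore, for large $k$,
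$$\mathbb P(\text{it opens})\le\mathbb P(\mathcal R>s)+\frac{2s2^s}{n-2}\,\mathbb P(\mathcal R\ge1)\le\frac3k\,\mathbb E\mathcal R.$$
This proves (7.2).

An algorithm that finds the root bit with probability $3/4$ must make the root open with probability at least $1/2$. Averaged over $h$, its expected number of evaluations is thus at least
$$\tfrac12(k/3)^{Dk}=\varepsilon_k^{-D+o(1)}.$$
Finally, $\log\varepsilon_{k+1}/\log\varepsilon_k\to1$, so the bound extends to all $\varepsilon\to0$. □

**Corollary 7.1.** *Let $\gamma=T=1$, and let an impulse $\beta\in\mathbb N^2\setminus\{0\}$ cost $c_0+c|\beta|_1$, where $0<c\le1/4$. If $c_0>0$, the value can be computed to within $\varepsilon$ in $O(\varepsilon^{-p})$ operations, with $p$ absolute. If $c_0=0$, at least $\varepsilon^{-\lfloor1/(4c)\rfloor+o(1)}$ operations are necessary.*

*Proof.* For $c_0>0$, Assumption (A) holds with constant $c_0$ once impulses costing more than $1$ are discarded. For $c_0=0$, the problem is that of Theorem 7.1, since simultaneous impulses are allowed. □

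We do not know whether (A1) and (A2) alone give a polynomial bound with an exponent that depends on $\gamma T/c$. Our upper bound also does not cover impulses that change the law of $L$, or the combined drift and impulse control of Djehiche *et al.* (2010).

## Appendix

*Proof of Proposition 3.1.* (i) The times $s_i$ give unbiased estimates of the running reward and carry no information about the future. Hence $Y^0(x_0)$ is the supremum of $J$ over grid strategies.

Conversely, a strategy with $J\ge0$ makes at most $1/c$ impulses on average. Postpone each impulse to the next grid time. This does not increase the costs, and it changes the position during a time of at most $1/N$ per impulse.

(ii) Fix $N_0$. Allow interventions only at the current date and at every $\lceil N/N_0\rceil$-th later date. By the argument in (i), this loses at most $2/(cN_0)$. At each date, only lists of impulses with total cost at most $1$ matter, and there are at most $A=(|U|+1)^{\lceil1/c\rceil}$ of them.

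We are left with a dynamic program with at most $N_0+1$ stages and $A$ actions. Replace each conditional expectation by an average of $M$ recursive samples, clipped to $[0,1]$. The root mean square errors satisfy $\epsilon_j\le A(\epsilon_{j+1}+M^{-1/2})$. Choose first $N_0$ and then $M$ large, depending only on $\eta$, $|U|$ and $c$. The resulting tree has a bounded number of paths, each of length at most $N$. □
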